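\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}[1]{\mathsf{M}_{#1}}
\newcommand{\Symm}[1]{\mathfrak{S}_{#1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Proof of Five-Torsion]{A Short Proof of Five-Torsion in the
  Matching Complex on $14$ Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Jonsson proved that the fourth homology group of the matching complex
  on $14$ vertices is finite, with exponent divisible by $15$. We prove
  this by hand, directly from the definition of homology. The torsion is
  detected by a cochain supported on a single orbit of matchings; two
  reflections and one rotation show that it is a cocycle modulo $5$. The
  same construction gives the $3$-torsion, and a sum of squares gives
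  finiteness. As a by-product, we find $p$-torsion in the homology of
  some matching complex for every odd prime $p$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro-sec}

An \emph{edge} on a finite vertex set $X$ is a two-element subset
$uv=\{u,v\}$, and a \emph{matching} is a set of pairwise disjoint edges.
The matchings are the faces of the \emph{matching complex} $\M{X}$,
written $\M{n}$ when $|X|=n$. The reduced chain group
$\tilde{C}_{k-1}(\M{X})$ is generated by the oriented matchings
$e_1\wedge\cdots\wedge e_k$. Interchanging two edges changes the sign,
and
\[
  \partial(e_1\wedge\cdots\wedge e_k)=\sum_{i=1}^k(-1)^{i-1}\,
  e_1\wedge\cdots\wedge\widehat{e_i}\wedge\cdots\wedge e_k .
\]
Permutations of $X$ act on chains and commute with $\partial$, and a
wedge product of cycles on disjoint vertex sets is a cycle. We write
$\ZZ_p=\ZZ/p\ZZ$.

Bouc \cite{Bouc} determined the rational homology of $\M{n}$ and
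discovered $3$-torsion in the integral homology. Shareshian and Wachs
\cite{ShWa} showed that the lowest nonzero homology group is an
elementary $3$-group for all $n\ge12$ other than $14$. For $n=14$, they
showed that the group is finite with nontrivial $3$-part, and they
conjectured that it is an elementary $3$-group as well. The survey
\cite{Wachs} gives more background. Jonsson disproved the conjecture:

\begin{theorem}[Jonsson \cite{five}]
  \label{main-thm}
  The group $\tilde{H}_4(\M{14};\ZZ)$ is finite, and its exponent is
  divisible by $15$.
\end{theorem}

The proof in \cite{five} takes finiteness and $3$-torsion from
\cite{ShWa}. It obtains the $5$-torsion by a transfer argument from
Andersen's computer calculation \cite{Andersen} for the complex of graphs
of degree at most two on seven vertices. The closest earlier work is
Jonsson's sequel \cite{more}, which includes a computer-free proof of the
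$5$-torsion statement.\footnote{Only the opening sections of \cite{more}
were available to us. Our comparison is with the method set out there,
and we cannot exclude some overlap with the hand calculation later in
that paper.} The method of the sequel is to let a group of order prime to
$p$ act, possibly with signs, to find $p$-torsion in the homology of the
complex of orbit sums, and to transfer it to $\M{n}$.

Our proof of Theorem~\ref{main-thm} uses no auxiliary complex of orbits,
no transfer, no exact sequence and no earlier result. We evaluate two
cocycles, one modulo $5$ and one modulo $3$, on one explicit cycle, and
each time exactly one term contributes. Both cocycles come from the same
lemma. We use a symmetry group whose order is \emph{divisible} by $p$,
and this explains the prime: it counts the rotations of a polygon.

Several ingredients are borrowed. Pairing off the vertices is the idea
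of \cite{five}, while signed actions and groups that permute the blocks
of a partition occur in \cite{more}. Products of cycles on three and five
vertices go back to \cite{Bouc,ShWa}. Cancellation by an
orientation-reversing symmetry is familiar from Kontsevich's graph
complexes \cite{Kont}. The finiteness criterion is Bouc's \cite{Bouc},
and Dong and Wachs \cite{DongWachs} recovered it from the combinatorial
Laplacian. Our proof of it is an instance of Garland's method
\cite{Garland} and needs no representation theory.

We construct the cocycles in Section~\ref{cocycle-sec} and prove
Theorem~\ref{main-thm} in Section~\ref{match-sec}.
Section~\ref{further-sec}, which is not needed for that proof, extends
the argument to all odd primes.

\section{Cocycles from alternating paths}
\label{cocycle-sec}

Let $p\ge3$ be odd, and arrange a set $X$ of $2p+4$ vertices in two paths
\[
  (u_1,u_2,u_3,u_4)\qquad\text{and}\qquad(v_1,v_2,\ldots,v_{2p}).
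\]
Color the edges of each path alternately blue and red, beginning and
ending with blue. The blue edges form a perfect matching on $X$, and the
$p$ red edges form the oriented matching
\[
  \sigma=u_2u_3\wedge v_2v_3\wedge v_4v_5\wedge\cdots\wedge
  v_{2p-2}v_{2p-1}.
\]
The \emph{diagram} of any matching $\tau$ on $X$ consists of the fixed
blue edges together with the edges of $\tau$, drawn in red. An edge that
gets both colors counts as a double edge.

\begin{lemma}
  \label{cocycle-lem}
  There is a homomorphism
  $\varphi_p:\tilde{C}_{p-1}(\M{X})\to\ZZ_p$ such that
  \begin{enumerate}[\rm(i)]
  \item $\varphi_p(\sigma)=1$;
  \item $\varphi_p(\tau)=0$ for every oriented matching $\tau$ whose
    diagram does not consist of two paths with $4$ and $2p$ vertices;
  \item $\varphi_p$ vanishes on boundaries.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $G$ be the group of permutations of $X$ that preserve the set of
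  blue edges. Put $\varepsilon=(-1)^{(p-1)/2}$, and let $\chi$ be the
  character of $G$ equal to $1$ on even permutations and to
  $\varepsilon$ on odd ones.

  The elements of $G$ that send $\sigma$ to $\pm\sigma$ are the
  symmetries of its diagram, so they are generated by the reflections of
  the two paths. The reflection of the short path is even and fixes
  $\sigma$. The reflection of the long path is odd, being a product of
  $p$ transpositions. It reverses a list of $p-1$ red edges, so it
  multiplies $\sigma$ by $\varepsilon$. Thus $g\sigma=\chi(g)\sigma$ for
  all these symmetries, and we may define
  \[
    \varphi_p(g\sigma)=\chi(g)\qquad(g\in G),
  \]
  with $\varphi_p=0$ on matchings outside the orbit of $\sigma$. Then
  (i) and (ii) hold, and $\varphi_p\circ g=\chi(g)\varphi_p$ for all
  $g\in G$.

  For (iii), let $\tau$ be an oriented matching with $p+1$ edges. We must
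  show that $\varphi_p(\partial\tau)=0$. This is clear unless $\tau$
  contains a matching in the orbit of $\sigma$. After applying an
  element of $G$, we may therefore assume that $\tau=e\wedge\sigma$,
  where $e$ joins two of the four endpoints $u_1,u_4,v_1,v_{2p}$. Note
  that if
  \begin{equation}
    \label{reverse-eq}
    g\tau=-\chi(g)\tau\quad\text{for some }g\in G,
  \end{equation}
  then $\varphi_p(\partial\tau)=-\varphi_p(\partial\tau)$, and hence
  $\varphi_p(\partial\tau)=0$. There are three cases.

  \smallskip
  \emph{The edge $e$ closes the short path.} The reflection
  $(u_1\,u_2)(u_3\,u_4)$ is even and interchanges the red edges $u_1u_4$
  and $u_2u_3$. Hence \eqref{reverse-eq} holds.

  \smallskip
  \emph{The edge $e$ joins the two paths.} The diagram of $\tau$ is a
  single path. Its reflection is odd, being a product of $p+2$
  transpositions. It reverses a list of $p+1$ red edges, so it
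  multiplies $\tau$ by $-\varepsilon$. Again \eqref{reverse-eq} holds.

  \smallskip
  \emph{The edge $e$ closes the long path.} Let $g$ be the rotation
  $v_i\mapsto v_{i+2}$ of the resulting $2p$-gon. Since $g$ has odd
  order, $\chi(g)=1$ and $g\tau=\tau$. The terms of $\partial\tau$ that
  omit a red edge of the polygon are therefore
  $\sigma,g\sigma,\ldots,g^{p-1}\sigma$, and each has value $1$. The one
  remaining term has value $0$ by (ii). Thus
  $\varphi_p(\partial\tau)=p=0$.
\end{proof}

\section{Finding $3$- and $5$-torsion for $14$ vertices}
\label{match-sec}

We begin with finiteness.

\begin{lemma}[Bouc \cite{Bouc}]
  \label{finite-lem}
  If $n\ge2k\ge2$ and $\binom{n-2k}{2}>k$, then
  $\tilde{H}_{k-1}(\M{n};\ZZ)$ is finite.
\end{lemma}

\begin{proof}
  Use real coefficients, orient each matching once, and declare the
  resulting basis orthonormal. It suffices to show that a $(k-1)$-cycle
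  $h$ orthogonal to all boundaries is zero.

  For a matching $\rho$ with $k-1$ edges, put
  $x^\rho_e=\langle h,e\wedge\rho\rangle$, with $x^\rho_e=0$ if $e$ meets
  an edge of $\rho$. Then
  $\sum_e x^\rho_e=\langle\partial h,\rho\rangle=0$. Summing over ordered
  pairs of disjoint edges, we get
  \[
    \sum_{e\cap f=\emptyset}x^\rho_ex^\rho_f
    =\Bigl(\sum_e x^\rho_e\Bigr)^2
    -\sum_{v}\Bigl(\sum_{e\ni v}x^\rho_e\Bigr)^2+\sum_e(x^\rho_e)^2
    \le\sum_e(x^\rho_e)^2 .
  \]
  The sum of the right-hand side over all $\rho$ is $k\|h\|^2$.

  Now expand $\sum_\tau\langle h,\partial\tau\rangle^2=0$, where $\tau$
  runs over the matchings with $k+1$ edges. Each matching with $k$ edges
  lies in $\binom{n-2k}{2}$ of these. The cross terms are
  $-x^\rho_ex^\rho_f$, because
  $\partial(e\wedge f\wedge\rho)=f\wedge\rho-e\wedge\rho+\cdots$. Hence
  \[
    0=\tbinom{n-2k}{2}\|h\|^2
    -\sum_\rho\sum_{e\cap f=\emptyset}x^\rho_ex^\rho_f
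    \ge\Bigl(\tbinom{n-2k}{2}-k\Bigr)\|h\|^2,
  \]
  and $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main-thm}}]
  The group is finite by Lemma~\ref{finite-lem}, since
  $\binom{4}{2}>5$. Name the vertices $0,1,\ldots,9,a,b,c,d$, and put
  \begin{align*}
    y&=(12-01)\wedge(56-45)\wedge(78-89),\\
    w&=ab\wedge cd+cd\wedge 3a+3a\wedge bc+bc\wedge 3d+3d\wedge ab,
  \end{align*}
  where each pair of symbols denotes an edge. The three factors of $y$
  are cycles, and the boundary of $w$ telescopes to zero. These four
  cycles use disjoint vertex sets, so $z=y\wedge w$ is a $4$-cycle in
  $\M{14}$. We show that the order of its class is divisible by $5$ and
  by $3$.

  \smallskip
  \emph{The prime $5$.} Apply Lemma~\ref{cocycle-lem} to the paths
  \[
    (0,1,2,3)\qquad\text{and}\qquad(4,5,6,a,b,c,d,7,8,9).
  \]
  The edges $01$, $45$, $89$ and $bc$ are blue, so $\varphi_5$ vanishes
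  on each term of $z$ that contains one of them. This leaves the three
  terms of
  \[
    12\wedge56\wedge78\wedge(ab\wedge cd+cd\wedge 3a+3d\wedge ab).
  \]
  The first is $\sigma$. The diagrams of the other two have components
  with eight vertices, namely $(0,1,2,3,a,6,5,4)$ and
  $(0,1,2,3,d,7,8,9)$. Hence $\varphi_5(z)=1$. If $mz$ is a boundary, it
  follows that $5$ divides $m$.

  \smallskip
  \emph{The prime $3$.} Apply Lemma~\ref{cocycle-lem} to the paths
  \[
    (0,1,2,3)\qquad\text{and}\qquad(4,5,6,7,8,9).
  \]
  Every term of $y$ except $\sigma=12\wedge56\wedge78$ contains a blue
  edge, so $\varphi_3(y)=1$. Define a map $L$ from chains of $\M{14}$ to
  chains of $\M{\{0,\ldots,9\}}$ by $L(\tau\wedge ab\wedge cd)=\tau$,
  with $L=0$ on matchings that lack $ab$ or $cd$. Then $L$ commutes with
  $\partial$, and $L(z)=y$. If $mz$ is a boundary, then so is $my$, and
  hence $3$ divides $m$.
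\end{proof}

\section{Remarks and an extension to other primes}
\label{further-sec}

Lemma~\ref{cocycle-lem} holds for every odd $p\ge3$, but two paths leave
only four vertices unmatched, so Lemma~\ref{finite-lem} applies only when
$p<\binom42$. This is what singles out $3$ and $5$. For larger primes, it
is enough to add more paths.

\begin{theorem}
  \label{all-thm}
  Let $p=4t\pm1$ be an odd prime, and put $n=4t^2+2p$ and $k=n/2-t-1$.
  Then $\tilde{H}_{k-1}(\M{n};\ZZ)$ is finite and contains an element of
  order $p$.
\end{theorem}

\begin{proof}
  Finiteness follows from Lemma~\ref{finite-lem}, since
  $\binom{n-2k}{2}-k=4t+2-p>0$. Arrange the vertices in $t+1$ paths,
  colored as before, one with $2j$ vertices for each
  $j\in\{2,6,\ldots,4t-2\}\cup\{p\}$. Let $\sigma=\bigwedge_j\sigma_j$
  consist of the $k$ red edges, and define $G$ and $\chi$ as in
  Section~\ref{cocycle-sec}.

  \smallskip
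  \emph{The cocycle.} The reflection $g$ of a path with $2j$ vertices
  has $\chi(g)=\varepsilon^j$ and multiplies the orientation by
  $(-1)^{\lfloor(j-1)/2\rfloor}$. These signs agree if $j\equiv2$ or
  $j\equiv p\pmod4$, and they differ otherwise. As our paths have
  distinct lengths, the rule $\varphi(g\sigma)=\chi(g)$ again defines a
  $\ZZ_p$-valued cochain supported on the orbit of $\sigma$.

  Consider $\tau=e\wedge\sigma$. If $e$ joins two paths, the new path has
  $j\equiv0$ or $j\equiv p+2\pmod4$, so its reflection satisfies
  \eqref{reverse-eq}. If $e$ closes a path with $j$ even, then rotation
  by two steps is even on the vertices and odd on the red edges, so it
  satisfies \eqref{reverse-eq}. If $e$ closes the path with $j=p$, we get
  $p$ equal contributions as before. Thus $\varphi$ vanishes on
  boundaries.

  \smallskip
  \emph{The cycle.} The same rule defines a cochain $\psi_j$ on the
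  vertex set of each single path, with $\psi_j(\sigma_j)=1$. A matching
  with $j-1$ edges on this set either lies in the orbit of $\sigma_j$ or
  has a closed component in its diagram. Hence
  $\varphi(\bigwedge_jz_j)=\prod_j\psi_j(z_j)$ for chains $z_j$ of
  degree $j-2$ on these sets. It suffices to find cycles $z_j$ with
  $\psi_j(z_j)\ne0$.

  For disjoint sets $A=\{\alpha_0,\ldots,\alpha_r\}$ and
  $B=\{\beta_1,\ldots,\beta_r\}$, we use the chessboard cycle of
  \cite[\S6]{ShWa},
  \[
    \zeta(A,B)=\sum_{\pi\in\Symm{A}}\sgn(\pi)\,
    \beta_1\pi(\alpha_1)\wedge\cdots\wedge\beta_r\pi(\alpha_r).
  \]
  The terms of its boundary cancel in pairs, by interchanging the two
  unmatched vertices of $A$. Permutations of $A$ act on $\zeta(A,B)$ by
  their sign, and permutations of $B$ fix it.

  Put $s=\lceil j/2\rceil$, so that $s<p$. Name the $j$ blue edges
  $a_ia_i'$ for $1\le i\le s$ and $b_ib_i'$ for $1\le i\le s-1$, with one
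  extra edge $a_0b_0$ if $j$ is even. Let $A,A',B,B'$ be the sets of all
  $a_i,a_i',b_i,b_i'$, respectively, and put
  \[
    z_j=\zeta(A,B)\wedge\zeta(A',B').
  \]
  The group $H=\Symm{s}\times\Symm{s-1}$ permutes the edges $a_ia_i'$
  and the edges $b_ib_i'$ through their indices. It acts by even
  permutations and fixes $z_j$, so terms of $z_j$ in one $H$-orbit
  contribute equally to $\psi_j(z_j)$.

  A term contributes $\pm1$ if its diagram is a single path, and $0$
  otherwise. Read such a path from its endpoint in $A'$. It visits the
  edges $a_ia_i'$ and $b_ib_i'$ alternately, each family in an arbitrary
  order. If $j$ is even, the extra edge is inserted directly after any
  one of the $s$ edges $a_ia_i'$. So the contributing terms form one
  free $H$-orbit if $j=p$, and $s$ free orbits if $j$ is even, in which
  case $s$ is odd. Therefore $\psi_j(z_j)=s!\,(s-1)!\,m$ for an odd
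  integer $m$ with $|m|\le s<p$. This is nonzero in $\ZZ_p$.
\end{proof}

For $p=7$ and $p=13$, Theorem~\ref{all-thm} gives $7$-torsion in
$\tilde{H}_{11}(\M{30};\ZZ)$ and $13$-torsion in
$\tilde{H}_{26}(\M{62};\ZZ)$, both of which Jonsson \cite{more} found by
computer. He conjectured that the homology of $\M{(p^2+6p+1)/4}$ has
$p$-torsion for every odd prime $p$. Theorem~\ref{all-thm} proves this
for $p\equiv1\pmod4$. For $p\equiv3\pmod4$, our construction uses $p$
more vertices than his conjecture asks for, and we do not settle that
case.

\end{document}
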